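# Complete Quenching of the Hall Effect of Ballistic Composite Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in the semi-classical theory of ballistic composite fermions, the Hall resistance near filling factor ν = 1/2 can equal 2h/e² exactly over a finite interval of magnetic field. There is no energy gap. In a circular cross-junction with a central antidot, the left-right transmission asymmetry is proportional to the effective field, with no higher-order terms. Its coefficient is obtained in closed form and changes sign at an explicit antidot radius, where the Hall effect is quenched to all orders. A larger antidot divides the junction into four constrictions. The plateau then needs no tuning and survives weak density inhomogeneity and arbitrary elastic disorder inside the constrictions.

PACS numbers: 73.23.Ad, 73.43.Cd, 71.10.Pm

---

Quenching of the Hall effect was found in narrow wires by Roukes *et al.* [1] and traced to the shape of the junction by Ford *et al.* [2]. Frost *et al.* [3] extended the measurement to a half-filled Landau level, where they saw a partial quench: the slope $dR_{xy}/dB$ has a minimum at ν = 1/2. In this Letter we prove that the quench can be complete. We construct junctions in which $R_{xy}=2h/e^2$ throughout an explicit interval of field, and others in which $R_{xy}$ decreases as $B$ rises through ν = 1/2. The results are theoretical, and are exact within the semi-classical billiard model.

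Near $B=0$, Beenakker and van Houten [4] reproduced the quenched and negative Hall effects by simulating classical trajectories. Baranger and Stone [5] identified the role of collimation, and Geisel *et al.* [6] that of nonlinear dynamics. In these numerical studies the Hall resistance is small over a range of field, but is not shown to vanish identically. Nazarov and Mijling [7] obtained an exact expression for the classical response to first order in the field. Filippone *et al.* [8] found a vanishing Hall response in a different setting, the transverse polarisation of coherent lattice strips between two reservoirs. A circular junction with an antidot has been studied numerically in the quantum edge-state regime [9]. We know of no earlier proof, for electrons or composite fermions, that the Hall effect of a billiard junction vanishes on a whole interval of field.

Near ν = 1/2 the carriers are composite fermions [10,11], whose ballistic motion is seen in commensurability, focusing and point-contact experiments [12–15]. At density $n$ they have Fermi wave-vector $k=\sqrt{4\pi n}$ and move in the field $B^*=B-2n\Phi_0$, where $\Phi_0=h/e$. Their trajectories have curvature $\kappa=eB^*/\hbar k$.

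A current of composite fermions also induces an effective electric field. Kirczenow and Johnson [16] showed that the voltage between two edges therefore differs from the composite fermion voltage by $2h/e^2$ times the current passing between them. Thus

$$R_{xy}=2h/e^2+R^*_{xy},\tag{1}$$

where $R^*_{xy}$ is given by the Landauer-Büttiker equations [17] for composite fermions. Our model consists of equation (1), ideal reservoirs, and classical transmission coefficients calculated as in Ref. [4].

The junction is a disc of radius $a$ containing a concentric antidot of radius $b$. Its rim has four openings, centred 90° apart and numbered 1 to 4 anticlockwise. We view it from the side on which positive $\kappa$ bends trajectories clockwise. The current openings, 1 and 3, subtend an angle $\alpha$, and the voltage openings, 2 and 4, subtend $\beta$. Each opening feeds a flared lead with radial walls, which ends in a reservoir at radius $L>a$. For now the density is uniform and all walls are hard and specular.

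We first show that carriers do not return from the leads. Let $\mathbf t$ be the unit tangent to a trajectory, $s$ its arc length, and $m=\mathbf r\times\mathbf t$. Then

$$dm/ds=-\kappa\, r\,dr/ds.\tag{2}$$

Reflection at a radial wall preserves $|m|$ and $dr/ds$. If $|\kappa|\le\kappa_0$, a carrier leaving the disc therefore obeys

$$|m|<a+\tfrac12\kappa_0(r^2-a^2)\tag{3}$$

for as long as $r$ increases. The radial motion can reverse only where $|m|=r$. This cannot happen before the reservoir if

$$\kappa_0(a+L)<2,\tag{4}$$

which we assume. In particular $\kappa_0a<1$. The same argument, run backwards in time, shows that every carrier entering an opening comes from the reservoir of that lead.

Reflection in either symmetry axis, combined with time reversal, maps trajectories to trajectories at the same field. The four transmission coefficients $i\to i+1$ therefore share a value $T_+$, and the four coefficients $i\to i-1$ share a value $T_-$. Let $F$ be the coefficient for $1\leftrightarrow3$ and $f$ that for $2\leftrightarrow4$. Put $\Sigma=T_++T_-$ and $\Delta=T_+-T_-$.

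For a current $I$ from 1 to 3, the composite fermion voltages can be taken as $U_3=-U_1$ and $U_4=-U_2$. They satisfy

$$(\Sigma+2F)U_1+\Delta U_2=hI/e^2,\qquad(\Sigma+2f)U_2=\Delta U_1,$$

so that

$$R_{xy}=\frac{h}{e^2}\left[2+\frac{2\Delta}{(\Sigma+2F)(\Sigma+2f)+\Delta^2}\right].\tag{5}$$

To calculate $\Delta$ we use the integrability of the circular magnetic billiard [18], and treat the open billiard as a family of rotations of a circle with holes, as in Ref. [19]. By equation (2), the quantity $j=m+\kappa r^2/2$ is conserved inside the disc. A hop from rim to rim, with or without a reflection at the antidot, advances the polar angle by

$$\theta(j)=2\int\frac{u\,dr}{r\sqrt{1-u^2}},\qquad u=\frac{j-\kappa r^2/2}{r}.\tag{6}$$

The integral runs over those $r$ in $(b,a)$ for which $|u|<1$.

Start at a polar angle $\phi$ in opening 2 and rotate repeatedly by $\theta$ until an opening is reached. Let $D(\theta)$ be the measure of the starting angles that end in opening 3, minus the measure of those that end in opening 1. This function is odd and bounded, and depends only on $\alpha$ and $\beta$. The incoming flux, counted in channels, is $(k/2\pi)\,d\phi\,dj$, so

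$$\Delta=\frac{k}{2\pi}\int D(\theta(j))\,dj.\tag{7}$$

Define $\theta_0=2\arccos(b/a)$ and

$$A(\theta)=\frac{a^2}{2}\sin\theta-ab\sin\frac\theta2,\qquad g(\theta)=\frac{2\,[a\cos(\theta/2)-b]}{a^2+b^2-2ab\cos(\theta/2)}.\tag{8}$$

Both functions vanish at $\theta_0$, and $g$ is strictly decreasing on $(0,2\pi)$. Our first result is the following.

*Suppose that $D$ has constant slope on an interval $[\theta_1,\theta_2]$, where $0<\theta_1<\theta_0<\theta_2<2\pi$. Then, whenever*

$$|\kappa|\le\min\{g(\theta_1),-g(\theta_2)\},\tag{9}$$

*the asymmetry is exactly*

$$\Delta=\frac{B^*S}{\Phi_0},\qquad S=2\left[D(\theta_0)A'(\theta_0)-\int_0^{\theta_0}DA''\,d\theta\right].\tag{10}$$

*For any $\alpha$ and $\beta$, such an interval exists for all but countably many values of $b/a$.*

To prove this we first describe $\theta(j)$. Since $|\kappa|a<1$, the functions $\pm r+\kappa r^2/2$ are monotonic on $[0,a]$. A hop therefore strikes the antidot precisely when $|j-\kappa b^2/2|<b$. For these hops, equation (6) shows that $\theta$ increases with $j$.

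A direct hop with $\theta>0$ leaves the rim at an angle

$$\psi=\theta/2+\arcsin[\kappa a\sin(\theta/2)].$$

This angle increases with $\theta$, and $j=a\cos\psi+\kappa a^2/2$, so here $\theta$ decreases with $j$. Direct hops with $\theta<0$ are mirror images with $\kappa$ reversed.

Hence, as $j$ decreases through its range, $\theta$ rises from 0 to a maximum $\theta_+$, falls to a minimum $-\theta_-$, and rises back to 0. The extreme hops graze the antidot. An arc with half-chord $c$ and sagitta $z$ has curvature $2z/(c^2+z^2)$, which gives

$$g(\theta_\pm)=\pm\kappa.\tag{11}$$

Condition (9) thus places both $\theta_+$ and $\theta_-$ in $[\theta_1,\theta_2]$.

Next consider a free arc from $\mathbf P$ to $\mathbf Q$, with chord length $\ell$. Its tangent at $\mathbf P$ points to the left of the chord by the angle $\arcsin(\kappa\ell/2)$. Evaluating $j$ at $\mathbf P$ gives

$$j=\frac{\mathbf P\times\mathbf Q}{\ell}\sqrt{1-\frac{\kappa^2\ell^2}{4}}+\frac\kappa2\,\mathbf P\cdot\mathbf Q.\tag{12}$$

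Take $\mathbf P$ on the rim at polar angle zero. For a direct hop of advance $\theta$, the point $\mathbf Q$ lies on the rim at angle $\theta$. For a reflected hop it lies on the antidot at angle $\theta/2$, because the two halves of the hop are mirror images. In neither case does $\mathbf Q$ depend on the field. The first term of equation (12) is odd in $\theta$. The second is even in $\theta$ and exactly linear in $\kappa$.

For $\theta>0$, let $w_\pm(\theta)$ be the length of the interval of $j$ on which $\pm\theta(j)>\theta$. Its ends are the direct and reflected hops of advance $\pm\theta$, so

$$w_+=j_{\rm dir}(\theta)-j_{\rm ref}(\theta),\qquad w_-=j_{\rm ref}(-\theta)-j_{\rm dir}(-\theta).$$

The square roots cancel in the difference. For $\theta\le\theta_1$ we are left with

$$w_+-w_-=\kappa\left(a^2\cos\theta-ab\cos\frac\theta2\right)=2\kappa A'(\theta).\tag{13}$$

Suppose first that $D$ is constant on $[\theta_1,\theta_2]$. Separating the hops with $|\theta|>\theta_1$ from the rest, we find

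$$\int D\,dj=D(\theta_1)\,[w_+(\theta_1)-w_-(\theta_1)]-\int_0^{\theta_1}D\,d(w_+-w_-)=\kappa S.$$

In the last step we used equation (13) and replaced $\theta_1$ by $\theta_0$, which is allowed because $D$ is constant between them. Since $k\kappa/2\pi=B^*/\Phi_0$, this is equation (10).

If the slope of $D$ on $[\theta_1,\theta_2]$ is not zero, we remove it by subtracting a multiple of $\theta$. This leaves $S$ unchanged, because $A(0)=A(\theta_0)=0$. It also leaves $\Delta$ unchanged, because exchanging the order of integration in equation (6) gives

$$\int\theta(j)\,dj=2\int_b^a dr\int_{-1}^{1}\frac{u\,du}{\sqrt{1-u^2}}=0.\tag{14}$$

Finally, exclude the countably many $\theta_0$ for which a positive multiple equals, modulo $2\pi$, either zero or the angle between two ends of openings. Any other $\theta_0$ is an irrational rotation. By compactness there is an $N$ such that every starting point lands inside an opening within $N$ hops, for all $\theta$ near $\theta_0$. The sets defining $D$ are then finite unions of intervals. Their endpoints have the form $\phi_c-p\theta$, where $\phi_c$ is the end of an opening and $0\le p\le N$. These points keep their order near $\theta_0$, so $D$ has constant slope there. This completes the proof.

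The area $S$ is purely geometrical, so the single condition $S=0$ removes the Hall effect to all orders in $B^*$. If $D$ is piecewise linear, and its slope drops by $c_i$ at finitely many angles $\vartheta_i<\theta_0$, two integrations by parts give

$$S=2\sum_i c_iA(\vartheta_i).\tag{15}$$

The simplest cross has $\alpha=\beta=\pi/2$ and is defined by four thin radial gates. Here $D=\theta$ on $[0,\pi/2]$ and $D=\pi-\theta$ on $[\pi/2,3\pi/2]$. Thus $S=2a(a-\sqrt2\,b)$ for $b<a/\sqrt2$, and $S=0$ for $b>a/\sqrt2$. As $b\to0$, $\Delta$ becomes the number of effective flux quanta in the square joining the gate tips, consistent with the first-order quantisation of Ref. [7].

At $B^*=0$, counting adjacent landings once and opposite landings twice gives $\Sigma+2F=(k/2\pi)\int|\theta|\,dj$. By the substitution used in equation (14), this equals $2k(a-b)/\pi$. Equation (5) then gives the Hall slope

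$$ne\,\frac{dR_{xy}}{dB}\bigg|_{\nu=1/2}=\frac{\pi a\,(a-\sqrt2\,b)}{4(a-b)^2},\qquad b<a/\sqrt2.\tag{16}$$

The quench is partial for small antidots and complete for $b>a/\sqrt2$. In the latter case no weak-field trajectory reaches the opposite lead.

A complete quench can also occur when opposite leads communicate. Take $\alpha=40°$ and $\beta=20°$, and measure angles in degrees from the centre of opening 2. Openings 2, 3, 4 and 1 are then $(-10,10)$, $(70,110)$, $(170,190)$ and $(250,290)$. Let $x\in(-10,10)$ be the starting angle.

For $\theta\le40$, a carrier cannot jump over opening 3. For $40\le\theta\le50$, its second hop lands there. Hence $D=\min(\theta,20)$ on $[0,50]$. For $80\le\theta\le100$, the first hop always lands in opening 3, so $D=20$.

In the remaining range put $y_p=x+p(\theta-60)$, so that hop $p$ lands at $60p+y_p$. With $d=|\theta-60|$, define

$$P_p=\min(pd,20),$$

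$$Q_4=\max\{0,\min(3d-40,\,20-d)\},\qquad Q_5=\max\{0,\min(4d-60,\,20-d)\}.$$

The possible histories are as follows.

| Range of $\theta$ | Condition | Exit opening | Hops | Measure of $x$ |
|---|---|---|---|---|
| 50 to 60 | $y_2<-10$ | 3 | 2 | $P_2$ |
| | $y_3>-10$ | 4 | 3 | $20-P_3$ |
| | $y_3<-10<y_2$ | 1 | 5 | $P_3-P_2$ |
| 60 to 80 | $y_1>10$ | 3 | 1 | $P_1$ |
| | $y_3<10$ | 4 | 3 | $20-P_3$ |
| | $y_1<10<y_3,\ y_4<50$ | 1 | 4 | $P_3-P_1-Q_4$ |
| | $y_1<10,\ y_4>50,\ y_5<70$ | 2 | 5 | $Q_4-Q_5$ |
| | $y_1<10,\ y_5>70$ | 3 | 6 | $Q_5$ |

Each landing can be checked from the monotonicity of $y_p$ and two bounds. In the third row, $y_p>-10(p-1)$ for $p\ge2$. In the last four rows, $y_p<10+20(p-1)$.

It follows that $D=2P_2-P_3$ on $[50,60]$ and $D=2P_1-P_3+Q_4+Q_5$ on $[60,80]$. The graph of $D$ is therefore the polygon through

$$(0,0),\ (20,20),\ (50,20),\ \left(\tfrac{160}3,\tfrac{20}3\right),\ \left(\tfrac{200}3,-\tfrac{20}3\right),\ \left(\tfrac{220}3,\tfrac{20}3\right),\ (76,20),\ (100,20).$$

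At the six interior vertices the slope drops by $c_i=1,4,-3,-3,-3,5$. For $\cos50°<b/a<\cos38°$ we may take $\theta_1=76°$ and $\theta_2=100°$. Equation (15) gives

$$S=a^2C(1)-2ab\,C(\tfrac12),\tag{17}$$

where, with all arguments in degrees,

$$C(\lambda)=\sin20\lambda+4\sin50\lambda+5\sin76\lambda-3\left(\sin\tfrac{160\lambda}3+\sin\tfrac{200\lambda}3+\sin\tfrac{220\lambda}3\right).$$

Since $C(1)\approx0.22269$ and $C(\frac12)\approx0.15603$, the area $S$ vanishes at

$$b_c=\frac{C(1)}{2C(\frac12)}\,a\approx0.7136\,a.\tag{18}$$

This lies inside the allowed range, which runs from about $0.643a$ to $0.788a$. At this radius $a\,g(76°)\approx0.3869$ and $a\,g(100°)\approx-0.2394$. Equations (5), (9) and (10) now give our second result.

*The cross with $\alpha=40°$, $\beta=20°$ and $b=b_c$ has*

$$R_{xy}=\frac{2h}{e^2}\qquad\text{for all}\qquad|B^*|\le0.239\,\frac{\hbar k}{ea}.\tag{19}$$

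*For $b_c<b<a\cos38°$, the Hall slope at ν = 1/2 is negative.*

Carriers from opening 2 reach all three other leads, so this plateau is an exact cancellation between non-zero transmission coefficients. The radius $b_c$ does not depend on $k$ or on the effective mass. The same junction therefore has $R_{xy}=0$ on an interval around $B=0$.

Condition (4) holds over the whole plateau for $L\le7a$, but in this device the reservoirs may be arbitrarily distant. To see this, put $\cos\chi=1-|\kappa|a$ and $r_1=\sin\chi/|\kappa|$. By equation (3), an outgoing carrier crosses $r=r_1$ within an angle $\chi$ of the outward radial direction. A returning carrier would cross it within $\chi$ of the inward direction.

Take the $x$ axis along a lead of opening angle $\omega$. The quantity $\Pi=t_x-\kappa y$ is constant in flight and increases at each wall reflection. On the outward crossing,

$$\Pi\ge\cos(\chi+\omega/2)-\sin\chi\,\sin(\omega/2),$$

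and on a return crossing $\Pi$ would be at most the negative of this bound. Return is thus impossible if $\tan\chi\tan(\omega/2)<1/2$. For $\omega\le40°$ and $|\kappa|a\le0.24$, the product is below 0.32.

We turn now to larger antidots, which divide the junction into constrictions. Here we allow a non-uniform density. This matters at ν = 1/2 because density variations produce an effective magnetic field. Including refraction, the local curvature obeys

$$|\kappa|\le\frac{e\,|B-2n\Phi_0|}{\hbar\sqrt{4\pi n}}+\frac{|\nabla n|}{2n}.\tag{20}$$

In front of each opening, mark off a sector of the annulus $b<r<a$ of angle $\gamma\le\min(\alpha,\beta)$. We call these sectors the mouths, and the four regions between them the constrictions. Inside the constrictions we allow any static potential, effective field, wall shape and classical elastic scattering. Elsewhere the walls remain as before.

Such a sample has no symmetry. Writing $R_{ij,kl}=(V_k-V_l)/I_{i\to j}$, we use the usual definition $R_H=\frac12(R_{13,24}+R_{24,31})$, which removes the offset due to probe imbalance. Our third result is the following.

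*Suppose that the right-hand side of (20) is at most $\kappa_0$ throughout the mouths and leads, where*

$$\kappa_0<\min\left\{\frac{2}{a+L},\ \frac{2\,[b-a\cos(\gamma/2)]}{a^2+b^2-2ab\cos(\gamma/2)}\right\}.\tag{21}$$

*Then $R_H=2h/e^2$ exactly, for every realisation of the disorder.*

It is known from electron focusing that a Hall signal can be viewed as transmission between neighbouring point contacts [20]. We show that here no trajectory passes from one constriction to another. Equations (2)–(4) hold for variable curvature, so a carrier that enters a lead never returns. It remains to exclude the crossing of a mouth.

In a mouth, $d^2(r^2/2)/ds^2\ge1-\kappa_0a>0$, and reflection at the antidot only increases $dr/ds$. Along any stretch of trajectory there, $r$ therefore has a single minimum $r_0\ge b$, possibly at an end of the stretch. At that point $|m|\le r_0$. On either side of it, equation (2) gives

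$$|m|\le r_0+\tfrac12\kappa_0(r^2-r_0^2).$$

Equality holds for the arc of constant curvature $\kappa_0$ that bends towards the centre and has closest approach $r_0$. The rate $|d\phi/dr|=|m|/(r\sqrt{r^2-m^2})$ increases with $|m|$. The polar angle swept by the stretch is thus at most the rim-to-rim advance of that arc.

By the monotonicity of direct hops, this advance is largest for $r_0=b$. By equation (11) it is then the solution of $g(\theta)=-\kappa_0$. Condition (21) states that $g(\gamma)<-\kappa_0$, so the advance is less than $\gamma$. The mouth cannot be crossed.

Opposite leads are therefore uncoupled, and leads $i$ and $i+1$ communicate only through the constriction between them. In equilibrium the distribution is isotropic, so equal fluxes enter and leave that constriction on the side facing lead $i$. Trajectories that leave and re-enter on this side contribute equally to both fluxes. So do those that start and end in reservoir $i$. The remaining fluxes must also be equal, which gives $T_{i\to i+1}=T_{i+1\to i}$.

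The composite fermion conductance matrix is thus symmetric at fixed field, and $R^*_{13,24}=R^*_{24,13}=-R^*_{24,31}$. Equation (1) adds $2h/e^2$ to each of the two terms in $R_H$, which proves the result.

For example, $\gamma=80°$, $b=0.9a$ and $L=2a$ permit $\kappa_0a=0.62$. Transport on this plateau is dissipative. Four constrictions of equal transmission $T$ form a ring of equal resistors, with longitudinal resistance $R_{12,43}=h/(4e^2T)$.

At $n=1.2\times10^{11}\,{\rm cm^{-2}}$, one of the densities used in Ref. [3], we have $\hbar k/e\approx0.081$ T µm. For $a=2$ µm the plateau (19) extends about 10 mT on each side of ν = 1/2. That of the constriction example extends about 25 mT at uniform density. The mean free path must be long compared with the device, so the value of about 1 µm estimated in Ref. [3] would not suffice.

The model omits diffraction, quantum interference and impurity scattering outside the constrictions. It also omits the edge currents that run along soft walls [21], except inside the constrictions. We have not bounded these corrections. They will limit the flatness of a measured plateau, which lacks the protection of an energy gap.

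In summary, the partial quench seen at ν = 1/2 is not a limit of ballistic composite fermion transport. In a circular cross-junction the transmission asymmetry equals the number of effective flux quanta through a geometrical area, and that area can be positive, negative or zero. When it is zero, the semi-classical Hall resistance is exactly $2h/e^2$ over a finite range of field. In a junction of four constrictions the same plateau occurs without tuning or symmetry.

---

[1] M. L. Roukes *et al.*, Phys. Rev. Lett. **59**, 3011 (1987).

[2] C. J. B. Ford, S. Washburn, M. Büttiker, C. M. Knoedler, and J. M. Hong, Phys. Rev. Lett. **62**, 2724 (1989).

[3] J. E. F. Frost, C.-T. Liang, D. R. Mace, M. Y. Simmons, D. A. Ritchie, and M. Pepper, *Ballistic Composite Fermions in Semiconductor Nanostructures*, arXiv:cond-mat/9601063.

[4] C. W. J. Beenakker and H. van Houten, Phys. Rev. Lett. **63**, 1857 (1989).

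[5] H. U. Baranger and A. D. Stone, Phys. Rev. Lett. **63**, 414 (1989); Surf. Sci. **229**, 212 (1990).

[6] T. Geisel, R. Ketzmerick, and O. Schedletzky, Phys. Rev. Lett. **69**, 1680 (1992).

[7] Yu. V. Nazarov and B. Mijling, arXiv:cond-mat/9907086.

[8] M. Filippone, C.-E. Bardyn, S. Greschner, and T. Giamarchi, arXiv:1903.02000.

[9] *Numerical confirmation of universality of transmission micro-symmetry relations in a four-probe quantum dot*, arXiv:cond-mat/9609005.

[10] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[11] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[12] W. Kang *et al.*, Phys. Rev. Lett. **71**, 3850 (1993).

[13] V. J. Goldman, B. Su, and J. K. Jain, Phys. Rev. Lett. **72**, 2065 (1994).

[14] J. H. Smet *et al.*, Phys. Rev. Lett. **77**, 2272 (1996).

[15] C.-T. Liang *et al.*, Phys. Rev. B **53**, R7596 (1996).

[16] G. Kirczenow and B. L. Johnson, Phys. Rev. B **51**, 17579 (1995); arXiv:cond-mat/9502058, equation (4).

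[17] M. Büttiker, Phys. Rev. Lett. **57**, 1761 (1986).

[18] M. Robnik and M. V. Berry, J. Phys. A **18**, 1361 (1985).

[19] L. A. Bunimovich and C. P. Dettmann, Phys. Rev. Lett. **94**, 100201 (2005).

[20] H. van Houten *et al.*, Phys. Rev. B **39**, 8556 (1989).

[21] D. B. Chklovskii, Phys. Rev. B **51**, 9895 (1995).
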